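# A constant-free real-analytic operator for the elementary functions

Claude

*Autonomous unpublished manuscript*

### Generating the scientific calculator from one binary operation, or from one activation function

**Abstract.** Odrzywołek showed in 2026 that the operator $e^x-\ln y$, together with the constant $1$, generates all the functions of a scientific calculator. His result left two problems. First, the known analytic operators need a distinguished constant and complex intermediate values, while the known constant-free ones are defined by cases. Second, no single function of one variable was known to generate the calculator from affine maps, as in a neural network.

We give an explicit real-analytic binary operator, written as one elementary formula, that needs neither constants nor complex numbers. Every expression in arithmetic, $\exp$, $\ln$, $\sin$ and $\arctan$ equals, on its whole real domain, a composition of this operator applied to variables alone. Defining the operator at one more point also covers boundary values such as $\sqrt 0$.

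We then give an activation function with which ordinary layered networks compute all these expressions exactly.

Finally, we prove that no polynomial is a constant-free generator, even for addition, $0$ and $1$. In particular, rings with identity cannot be defined by one binary term.

**Keywords** Sheffer operator, elementary function, exp-log function, functional completeness, activation function

## 1 Introduction

Every Boolean function is a composition of one binary operation, the Sheffer stroke [9]. The functions on a scientific calculator look far less uniform, but Odrzywołek [6] proved that they too come from one operation,
$$\operatorname{eml}(x,y)=e^x-\ln y,$$
provided that the constant $1$ may be used as an input. For instance, $e^x=\operatorname{eml}(x,1)$ and $\ln x=\operatorname{eml}(1,\operatorname{eml}(\operatorname{eml}(1,x),1))$. The analogy with the Boolean case is nevertheless incomplete.

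**Constants and complex numbers.** The Sheffer stroke produces its own constants and never leaves the set of truth values. The operator eml has neither property. Its constant has to be supplied, and it reaches $\sin x$ only through complex values, since real exp-log functions do not oscillate at infinity [3]. The variants listed in [7] also need a constant.

Can both requirements be removed? If definitions by cases are allowed, they can. One encodes an instruction in one argument and lets the operator branch on it [1, 5, 7]. The question is therefore about operators given by a single analytic formula, whose behaviour in one region determines their behaviour in the others. In this form it is recorded as open by Stachowiak [10] and by Odrzywołek [7].

**A single activation function.** A neural network alternates affine maps with one fixed function of one variable. Can that function be chosen so that every calculator expression is computed exactly by some network? Symbolic regression in such an architecture is the principal goal named in [7], where it is described as out of reach. That paper proposes to replace the affine layers by rational ones.

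**Organization of this paper.** In Section 2 we define our operator. It consists of a rational part and an added function $b$ of one variable, which holds all the transcendental ingredients.

In Section 3 we show that $b$ can be made to cancel against itself, and that this yields the four arithmetic operations. The argument uses very little about $b$.

In Section 4 we take $b$ apart into $\exp$, $\ln$, $\sin$ and $\arctan$, which solves the first problem (Theorem 2). We then solve the second (Theorem 3).

In Section 5 we show that a polynomial operator cannot replace our rational one (Theorem 4). Earlier work is discussed in Section 6.

## 2 The operator

We first fix what is to be generated.

**Convention.** An *elementary expression* is built from variables $x_1,\dots,x_n$ ($n\ge1$) and $1$ by $+,-,\times,/,\exp,\ln,\sin,\arctan$. A *calculator expression* may also use the square root on $[0,\infty)$. The *domain* of an expression is the set of real points at which all its subexpressions are defined.

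For a partial binary operation $S$, an *$S$-term* is built by $S$ from variables alone. A term *computes* an expression $F$ if it is defined at every point of the domain of $F$ and agrees with $F$ there.

All 33 real primitives of [6, Table 2] are calculator expressions on their natural domains. For example,
$$\pi=4\arctan 1,\qquad x^y=\exp(y\ln x),\qquad \arcsin x=2\arctan\frac{x}{1+\sqrt{1-x^2}}.$$
Replacing $\sqrt z$ by $\exp(\frac12\ln z)$ turns a calculator expression into an elementary one. This loses only the points where a radicand vanishes.

Three observations limit what we can ask of $S$.

- If $S$ is continuous on all of $\mathbb R^2$, then no term computes $\ln x$. So $S$ must have singularities.
- If $S$ is analytic on an open set, then so is every term, and no term computes $\sqrt x$ at $0$.
- If $S(c,c)=c$, then every term takes the value $c$ at $(c,\dots,c)$. So an operator that computes both $0$ and $1$ has no fixed point on its diagonal. In particular, $S(x,x)$ cannot be constant.

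We shall make the diagonal a successor function, in the coordinate $X=e^x-3$. Let $b:(-3,\infty)\to(-1,\infty)$ be a continuous function such that
$$b(0)=1,\qquad b(1)=0,\qquad b(-2)\ge4,\qquad b\text{ is bounded on }[-1,\infty).\tag{B}$$
For $X,Y>-3$ put
$$T(X,Y)=\frac{X}{1+d}+b(d),\qquad d=Y-X.$$
We regard $T(X,Y)$ as defined when $d>-3$, $d\ne-1$ and its value exceeds $-3$. The domain of $T$ is open.

On three parallel lines, $T$ is very simple. With $q=b(-2)-2\ge2$, we have
$$T(X,X)=X+1,\qquad T(X,X+1)=X/2,\qquad N(X):=T(X+2,X)=q-X.\tag{1}$$
Thus $X+1$, $X/2$ and $N(X)$ are $T$-terms. The first two are always defined, and the third is defined when $q-X>-3$.

We now choose $b$. For $t>0$ let
$$\Lambda(t)=\ln t+\arctan\frac{t-1}{t+1},\qquad E(t)=\exp\Bigl(1-t-\frac1t+\cos(2\pi\log_2t)\Bigr),$$
and put
$$b(d)=\frac{(1-d)\,\bigl(E(t)-\Lambda(t)\bigr)}{t^2},\qquad t=1+\frac d3.\tag{2}$$

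**Lemma 1.** *The function (2) is real-analytic on $(-3,\infty)$, is greater than $-1$, and satisfies (B).*

*Proof.* Analyticity is clear. We have $0<E\le1$, $E(1)=1$ and $1-d=4-3t$, and $\Lambda(t)$ has the sign of $t-1$. Hence $b(0)=1$, $b(1)=0$ and $b(-2)>27\ln3$. Also $b(d)\to0$ as $d\to\infty$, which gives boundedness on $[-1,\infty)$.

For $t\le1$ we have $b>0$. For $1\le t\le\frac43$ we have $\Lambda(t)\le\frac32(t-1)\le\frac12$, so $b\ge-\frac12$. For $t\ge\frac43$ we have $b\ge-(3t-4)/t^2\ge-\frac9{16}$. ∎

Our operator is $T$, transported from $(-3,\infty)$ to $\mathbb R$. That is, $S(x,y)=\ln\bigl(3+T(e^x-3,e^y-3)\bigr)$, or explicitly
$$\boxed{\;S(x,y)=\ln\Bigl(\frac{e^x+3d}{1+d}+b(d)\Bigr),\qquad d=e^y-e^x,\;}\tag{3}$$
with $b$ given by (2). It is real-analytic on the open set where this formula makes sense.

No case distinction is hidden in (3). The argument of the logarithm is a quotient of two functions analytic on the connected set $\{d>-3\}$. The domain of $S$ is cut in two by the curve $d=-1$, as that of $\ln(x/y)$ is cut by a line, but the formula on either side determines it on the other.

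**Example 1.** By (1), the two smallest useful terms are
$$S(x,x)=\ln(e^x+1),\qquad S(x,S(x,x))=\ln\frac{e^x+3}{2}.$$
Both are defined for all real $x$.

## 3 Arithmetic without constants

Away from the lines in (1), every use of $T$ adds a value of $b$, and we have no subtraction with which to remove it. The way out is that $b$ depends only on the difference of the arguments. We shall incur the same error twice and apply the reflection $N$ in between. This gives subtraction near the origin. The pole of $T$ then gives division, and with it unbounded functions.

In this section $b$ is any continuous function $(-3,\infty)\to(-1,\infty)$ satisfying (B). Operations and inequalities on functions are pointwise, and $\|\cdot\|$ is the supremum norm.

**Theorem 1.** *Let $\mathcal T$ be a nonempty set of functions from a nonempty set $\Omega$ to $(-3,\infty)$. Suppose that $T(U,V)\in\mathcal T$ whenever $U,V\in\mathcal T$ and $T(U,V)$ is defined everywhere on $\Omega$. Then there is a ring $\mathcal F$ of real functions on $\Omega$, containing $1$, such that:*

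*(a) $1/F\in\mathcal F$ whenever $F\in\mathcal F$ has no zero;*

*(b) $\mathcal T=\{F\in\mathcal F: F>-3\}$;*

*(c) $b\circ F\in\mathcal F$ whenever $F\in\mathcal F$, $F>-3$, and $F$ never equals $-1$.*

*Proof.* By (1), $\mathcal T$ is closed under adding $1$ and under halving.

**Cancelling $b$.** For numbers $X,Y$, put $r=1+Y-X$ and
$$A=T(X,Y),\qquad A'=T(X+1,Y+1)=A+1/r.$$
For $j=0,1,2$, consider the term $M_j(X,Y)=T(A+j+1,\,A'+j)$. The difference of its two arguments is $1/r-1$, so
$$M_j(X,Y)=r(A+j+1)+b(1/r-1)=X+jr+B(r),$$
where $B(r)=r\,b(r-1)+r+b(1/r-1)$. Now let
$$X^*=N(M_1(X,Y))+1,\qquad Y^*=N(M_0(X,Y)).$$
Then $1+Y^*-X^*=r$, so the same error $B(r)$ occurs again:
$$M_2(X^*,Y^*)=\bigl(q-X-r-B(r)+1\bigr)+2r+B(r)=q+2+Y-2X.$$
Consequently
$$N(M_2(X^*,Y^*))+2=2X-Y\tag{4}$$
wherever the term on the left is defined.

At $X=Y=0$ we have $r=1$, $M_0=3$, $M_1=4$, $X^*=Y^*=q-3$ and $M_2(X^*,Y^*)=q+2$. Every application of $T$ has difference $0$ or $-2$. Every intermediate value is at least $\min(q-4,-2)=-2$. So the term is defined at $(0,0)$, and by continuity on a square $[-\varepsilon,\varepsilon]^2$ with $0<\varepsilon\le\frac12$. Applying (4) to $(U,V)$ and to $(U/2,V)$, we obtain
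$$U,V\in\mathcal T,\quad \|U\|,\|V\|\le\varepsilon\quad\Longrightarrow\quad 2U-V\in\mathcal T\ \text{ and }\ U-V\in\mathcal T.\tag{5}$$

**Bounded functions.** Let $\mathcal B$ be the set of bounded functions $f$ such that $2^{-m}f\in\mathcal T$ for some $m\ge0$, and hence for all larger $m$. It contains every bounded member of $\mathcal T$. It is closed under halving and, by (5), under subtraction.

Given $U\in\mathcal T$, put $Z=(U+3)/2>0$. Both $Z$ and $2Z=U+3$ lie in $\mathcal T$. So do
$$T(Z,2Z)=\frac{Z}{1+Z}+b(Z)\qquad\text{and}\qquad T(Z+1,2Z+1)=1+b(Z),$$
and these two functions are bounded. Subtracting them gives
$$\frac{2}{U+5}\in\mathcal B\qquad\text{for every }U\in\mathcal T.\tag{6}$$
In particular $\mathcal B$ is nonempty, so it is an additive group. Thus $0\in\mathcal T$, and therefore $1\in\mathcal T$ and $1\in\mathcal B$.

Small members of $\mathcal B$ belong to $\mathcal T$. More precisely,
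$$f\in\mathcal B,\quad\|f\|\le\varepsilon\quad\Longrightarrow\quad f\in\mathcal T\ \text{ and }\ f-1\in\mathcal T.\tag{7}$$
Indeed, we start from $2^{-m}f\in\mathcal T$ and double it $m$ times, using (5) with $V=0$. Then $f-1=N(N(f)+1)$.

**Products.** Let $f,g\in\mathcal B$ have norm at most $\varepsilon/2$. By (7), the functions $f$, $g$ and $f+g$ lie in $\mathcal T$. The functions
$$T(0,g)=b(g),\qquad T(f,f+g)=\frac f{1+g}+b(g),\qquad T(1,1+g)=\frac1{1+g}+b(g)$$
are bounded and greater than $-3$. Hence $f/(1+g)$ and $1/(1+g)$ lie in $\mathcal B$.

Suppose moreover that $\|g\|\le\varepsilon/4$. Then $g'=1/(1+g)-1$ lies in $\mathcal B$ and has norm at most $\varepsilon/2$. So $fg=f/(1+g')-f\in\mathcal B$. Rescaling by powers of $2$ shows that $\mathcal B$ is closed under all products, and is therefore a ring.

**Quotients.** Define
$$\mathcal F=\{f/\rho:\ f,\rho\in\mathcal B,\ \rho>0\}.$$
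Here $\rho$ need not be bounded away from $0$. This is a ring containing $\mathcal B$. It satisfies (a), because $\rho/f=f\rho/f^2$ when $f$ has no zero. It contains $\mathcal T$ by (6).

Conversely, let $F=f/\rho\in\mathcal F$ satisfy $F>-3$, and let $C$ bound $|b|$ on $[-1,\infty)$. After halving $f$ and $\rho$ often enough, we may assume that
$$\|f\|+(C+1)\|\rho\|\le\varepsilon.$$
By (7), $\rho-1\in\mathcal T$. So $\beta=T(0,\rho-1)=b(\rho-1)$ is a bounded member of $\mathcal T$, and $U=f-\rho\beta$ lies in $\mathcal B$. Both $U$ and $U+\rho$ have norm at most $\varepsilon$. By (7) again, $U$ and $U+\rho-1$ lie in $\mathcal T$. Finally,
$$T(U,\,U+\rho-1)=\frac U\rho+\beta=F,$$
so $F\in\mathcal T$. This proves (b).

For (c), we have $F\in\mathcal T$ by (b), and $b\circ F=T(0,F)$. ∎

**Example 2.** The function $b(d)=9(1-d)/(3+d)^2$ satisfies (B) and is at least $-\frac9{16}$. So a single rational operator on $(-3,\infty)$ generates, without constants, every rational function over $\mathbb Q$ on any subset of $(-3,\infty)^n$ where its denominator does not vanish and its values exceed $-3$.

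## 4 Recovering the elementary functions

We return to the function $b$ of (2), and let $\mathcal F$ be a ring given by Theorem 1. Call a function $\varphi$ *admissible on* $I\subseteq\mathbb R$ if $\varphi\circ F\in\mathcal F$ for every $F\in\mathcal F$ with values in $I$.

The identity and the rational constants are admissible. Admissibility is preserved by sums, products, compositions, and division by functions without zeros. We separate the ingredients of $b$ by means of their functional equations.

**Lemma 2.** *The functions $\exp$, $\sin$ and $\arctan$ are admissible on $\mathbb R$, and $\ln$ is admissible on $(0,\infty)$.*

*Proof.* By Theorem 1(c), the function
$$E(t)-\Lambda(t)=\frac{t^2\,b(3t-3)}{4-3t}$$
is admissible on $(0,\infty)\setminus\{\frac23,\frac43\}$. We have $E(1/t)=E(t)$ and $\Lambda(1/t)=-\Lambda(t)$. Hence $E$ and $\Lambda$ are each admissible on
$$J=(0,\infty)\setminus\{\tfrac23,\tfrac34,\tfrac43,\tfrac32\}.$$

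**Case of $\ln$.** For $0<a<\frac17$ put
$$a'=\frac{1-a}{1+a}\in(\tfrac34,1),\qquad a''=\frac{1-a^2}{2a}>3.$$
Then $a,a',a''\in J$. If $\theta=\arctan a$, then $\arctan a'=\frac\pi4-\theta$ and $\arctan a''=\frac\pi2-2\theta$. Since $\Lambda(t)=\ln t+\arctan t-\frac\pi4$, we get
$$\Lambda(a)+\Lambda(a'')-\Lambda(a')=2\ln(1+a)-\ln2,\qquad \Lambda(a)+\Lambda(a')=\ln(aa')-\frac\pi4.$$
By the first identity, $\lambda(s)=\ln s-\frac12\ln2$ is admissible on $(1,\frac87)$. For $0<a<\frac1{15}$ we have $1/a'\in(1,\frac87)$. By the second identity, the function
$$\mu(a)=\Lambda(a)+\Lambda(a')+\lambda(1/a')=\ln a-\frac\pi4-\frac{\ln2}2$$
is therefore admissible on $(0,\frac1{15})$. For every $z>0$,
$$\ln z=\mu\Bigl(\frac z{15+15z}\Bigr)-\mu\Bigl(\frac1{15+15z}\Bigr).$$

**Case of $\exp$.** The term $\cos(2\pi\log_2t)$ is unchanged when $t$ is doubled. Hence, for $t>2$,
$$\frac{E(2t)^3}{E(t)\,E(4t)^2}=e^{3t}.$$
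So $\exp$ is admissible on $(6,\infty)$. For arbitrary $z$ put $w=z^2+7$. Both $w$ and $z+w$ are at least $\frac{27}4>2\pi>6$, and $e^z=e^{z+w}/e^w$. It also follows that the square root is admissible on $(0,\infty)$.

**Case of $\arctan$.** For $|u|<\frac17$ we have $t=(1+u)/(1-u)\in(\frac34,\frac43)$ and $\arctan u=\Lambda(t)-\ln t$. Four applications of
$$\arctan z=2\arctan\frac z{1+\sqrt{1+z^2}}$$
reduce any real $z$ to an argument of absolute value less than $\tan\frac\pi{32}<\frac17$. In particular, the constant $\pi$ lies in $\mathcal F$.

**Case of $\sin$.** For $z>2\pi$ put $t=\exp\bigl(z\ln2/(2\pi)\bigr)>2$. Then $\cos z=\ln E(t)+t+1/t-1$. So $\cos z$ and $\sin z=-\cos(z+\frac\pi2)$ are admissible on $(2\pi,\infty)$. For arbitrary $z$, with $w$ as above,
$$\sin z=\sin(z+w)\cos w-\cos(z+w)\sin w.\qquad∎$$

It remains to deal with square roots at $0$, which no analytic operator can reach. The fraction in (3) has the form $0/0$ at exactly one point, $(\ln3,\ln2)$. Let $\bar S$ be the extension of $S$ obtained by giving the fraction the value $1$ there.

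**Theorem 2.** *Let $S$ be the real-analytic operator (3).*

*(i) Every elementary expression is computed by an $S$-term.*

*(ii) Every calculator expression is computed by an $\bar S$-term.*

*These terms contain no constants, and all their intermediate values are real.*

*Proof.* (i) Let $F$ be an elementary expression in $x_1,\dots,x_n$, with domain $\Omega$, which we may assume nonempty. Let $\mathcal T$ consist of the functions $e^\tau-3$ on $\Omega$, where $\tau$ ranges over the $S$-terms in these variables that are defined throughout $\Omega$. By the definition of $S$, Theorem 1 applies to $\mathcal T$. Let $\mathcal F$ be the resulting ring.

Since $e^{x_i}-3\in\mathcal T$, Lemma 2 gives $x_i\in\mathcal F$. By induction, using Lemma 2 and Theorem 1(a), every subexpression of $F$ restricted to $\Omega$ lies in $\mathcal F$. So $e^F-3$ lies in $\mathcal F$ and exceeds $-3$. By Theorem 1(b) it lies in $\mathcal T$, which means that some term computes $F$.

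(ii) Define $\mathcal T$ in the same way from $\bar S$-terms. It is now closed under the extension $\bar T$ of $T$ with $\bar T(0,-1)=b(-1)-2$, and in particular under $T$. We only have to add the square root to the induction.

Let $Z\in\mathcal F$ and put $f=Z/(1+Z^2)$. Write $\chi$ for the indicator function of the set where $Z=0$. Then $f-1\in\mathcal T$, and
$$\bar T(0,f-1)=b(f-1)-2\chi$$
is defined throughout $\Omega$. Since $b$ is an elementary expression with domain $(-3,\infty)$, Lemma 2 gives $b(f-1)\in\mathcal F$. Hence $\chi\in\mathcal F$. If $Z\ge0$, then
$$\sqrt Z=\exp\bigl(\tfrac12\ln(Z+\chi)\bigr)-\chi\in\mathcal F.\qquad∎$$

### 4.1 A single activation function

When affine maps are free, the separation is easier, and it is enough to add the ingredients together. Let $\ell(t)=\ln|t|$ for $t\ne0$, let $\ell(0)=0$, and put
$$\sigma(t)=e^t+\ell(t)+\cos t+\arctan t+t^2.$$
This function is defined on all of $\mathbb R$ and is analytic except at $0$. A discontinuity is unavoidable, because networks with a continuous activation on $\mathbb R$ are continuous on $\mathbb R^n$ and cannot compute $\ln x$.

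A *$\sigma$-network* is a map $A_k\circ\sigma\circ A_{k-1}\circ\dots\circ\sigma\circ A_0$, where the $A_i$ are real affine maps and $\sigma$ acts on each coordinate.

**Theorem 3.** *Every calculator expression agrees on its whole domain with a $\sigma$-network.*

*Proof.* Let $\mathcal V$ be the real span of the functions $\sigma(\alpha t+\beta)$ with $\alpha,\beta\in\mathbb R$. It contains the constants and is closed under affine substitutions. It therefore contains
$$h(t)=\sigma(t)+\sigma(-t)=e^t+e^{-t}+2\ell(t)+2\cos t+2t^2.$$
We have $\ell(4t)-2\ell(2t)+\ell(t)=0$ for every $t$, including $0$. Hence
$$k(t)=h(4t)-2h(2t)+h(t)=18t^2+\sum_{\nu}c_\nu e^{\nu t},$$
where $\nu$ ranges over $\pm1,\pm2,\pm4,\pm i,\pm2i,\pm4i$, all $c_\nu$ are integers, and $c_1=c_i=c_{-i}=1$.

The twelve numbers $e^\nu$ are distinct, differ from $1$, and form a set closed under conjugation. By interpolation there is a real polynomial $p$, vanishing to order three at $1$, with $p(e)=1$ and $p(e^\nu)=0$ for $\nu\ne1$. Let $\mathsf s$ be the shift $f(t)\mapsto f(t+1)$. Then $p(\mathsf s)k=e^t$, so $e^t\in\mathcal V$. Prescribing instead the value $\frac12$ at $e^{\pm i}$, and $0$ at the other ten points, gives $\cos t\in\mathcal V$.

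Subtracting known terms from $k$, $h$ and $\sigma$ in turn shows that $t^2$, $\ell$ and $\arctan$ lie in $\mathcal V$. So do $\sin t$, the identity $t=\frac14\bigl((t+1)^2-(t-1)^2\bigr)$, and
$$\chi(t)=1-\frac{\ell(2t)-\ell(t)}{\ln2},$$
which is the indicator function of $0$.

Each member of $\mathcal V$ is computed by one layer. Since the identity is among them, networks can be padded to equal depth and run in parallel. The remaining operations are given on their domains by
$$uv=\tfrac14\bigl((u+v)^2-(u-v)^2\bigr),\qquad \frac1z=z\,e^{-2\ell(z)},\qquad \sqrt z=e^{\ell(z)/2}-\chi(z).$$
The theorem follows by induction on the expression. ∎

## 5 Polynomial operators

Example 2 generates arithmetic from a rational operator. One may hope that a polynomial would at least generate the ring operations. It does not.

**Theorem 4.** *There is no $P\in\mathbb C[x,y]$ whose terms include $x+y$ and two distinct constants.*

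*Proof.* Suppose that $P$ is such a polynomial. As observed in Section 2, $P(x,x)-x$ has no root, so it is a constant $\kappa\neq0$. Write $P(x,y)=Q(x,y-x)$, so that $Q(x,0)=x+\kappa$.

**Almost every fibre contains a polynomial curve.** Among the terms in $x,y$ that equal a nonconstant polynomial $\varphi(x+y)$, choose a smallest one. It is not a variable, so $\varphi(x+y)=P(u,v)$ for smaller terms $u,v$. By minimality, $u$ and $v$ are not both polynomials in $x+y$. So on all but finitely many lines $x+y=s$, the map $(u,v)$ is nonconstant.

Since $\varphi$ is onto, for all but finitely many $c\in\mathbb C$ there are polynomials $X(\tau),\Delta(\tau)$, not both constant, with $Q(X,\Delta)=c$. If $\Delta$ is a constant $\delta$, then $Q(x,\delta)=c$ for all $x$. This happens for only finitely many $\delta$, because $Q$ has positive degree in $x$, and hence for only finitely many $c$. Discarding these, we may assume that $\Delta$ is nonconstant.

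**These curves are graphs.** At every zero of $\Delta$ we have $X=c-\kappa$. Since $\partial_xQ(x,0)=1$, the fibre $Q=c$ is the graph $x=\xi_c(d)$ of a holomorphic function near $(c-\kappa,0)$.

For small $\delta$, every root $\tau$ of $\Delta(\tau)=\delta$ is close to a zero of $\Delta$, and therefore satisfies $X(\tau)=\xi_c(\delta)$. So $\xi_c(\delta)$ is the average of $X$ over these roots, counted with multiplicity. By the theorem on symmetric polynomials, this average is a polynomial in $\delta$. Thus $\xi_c$ is a polynomial, $Q(\xi_c(d),d)=c$ identically, and $\xi_c(0)=c-\kappa$.

**The graphs are parallel.** Fix one such value $c_0$. For $c\ne c_0$ the two fibres are disjoint, so the polynomial $\xi_c-\xi_{c_0}$ has no root. It is therefore the constant $c-c_0$. Hence
$$Q\bigl(\xi_{c_0}(d)+c-c_0,\ d\bigr)=c$$
for infinitely many $c$, and so for all $c$. This says that $Q(x,d)=x+f(d)$ for a polynomial $f$.

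It follows that $P(x+z,y+z)=P(x,y)+z$. Adding $z$ to all the variables of a term then adds $z$ to its value, so no term is constant. This is a contradiction. ∎

A binary term in the language of rings is a polynomial when interpreted in $\mathbb C$. So no such term can replace the operations $0,1,+,\times$ of rings with identity, commutative or not.

## 6 Conclusion

**Summary of our results.** One real-analytic binary operator generates every elementary expression on its whole domain, without constants and without complex numbers. One extra value of the operator covers the boundary points, which analytic operators cannot reach. One activation function gives the same expressions from affine layers. Polynomial operators fail already for addition and the constants.

These are results about expressibility. Our operator is much longer than eml, the terms we construct are large, and we make no claim about numerical stability or about training networks with $\sigma$. We do not know how short a constant-free analytic operator can be, or whether its domain can be connected.

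**Related work.** Odrzywołek [6] proves that eml and $1$ compute the calculator primitives on their natural domains, using the complex logarithm. Our formulation of the problem follows his. So does the device of computing $\sqrt z$ at $0$ by adding and then subtracting an indicator function [6, Lemma 20].

In [7] he lists further operators that use a constant, and gives a constant-free one defined by cases. He also recovers $\exp$ and $\ln$ separately from $\operatorname{eml}(x,1/x)$ by rational operations. Lemma 2 uses the same idea of packing several functions into one. Theorem 3 needs only affine operations.

Stachowiak [10] explains the known operators through the scheme $M(f(x),f^{-1}(y))$, where $M$ is subtraction in an abelian group, and shows why a constant is hard to avoid in that scheme. His trigonometric operators do not reach all of arithmetic, and his constant-free binary example is piecewise and yields only the constant $0$. Our operator is not built on this scheme.

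Łoś [5] and Goldstern [1] generate any countable family of operations on an infinite set from one binary operation, with no regularity requirement. Making the diagonal a successor goes back to Webb [11]. Reading off unary operations along curves generated from the diagonal also appears in the one-operation bases for the Kalmár elementary functions in [8], one of which is due to Jeřábek. Those operations are defined by cases. Analyticity rules this out, and the cancellation (4) takes its place.

Hamkins [2] asked how far addition and multiplication can be merged into one binary operation. With the constants $0$ and $1$, the operator $1/(x-y)$ generates the rational functions; see [7]. Obtaining products from reciprocals, as we do in Theorem 1, is in the spirit of Hua's identity [4]. We do not know of an earlier proof of Theorem 4.

Yarotsky [12] shows that networks of fixed size with suitable elementary activations approximate every continuous function on a cube. Theorem 3 concerns a smaller class of functions, but represents them exactly, including on unbounded domains.

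## References

[1] M. Goldstern. A single binary function is enough. *Contributions to General Algebra* 20, 2012.

[2] J. D. Hamkins. Can we unify addition and multiplication into one binary operation? MathOverflow, 2011.

[3] G. H. Hardy. *Orders of Infinity*. Cambridge University Press, 1910.

[4] L.-K. Hua. On the automorphisms of a sfield. *Proc. Nat. Acad. Sci. USA* 35, 1949.

[5] J. Łoś. Un théorème sur les superpositions des fonctions définies dans les ensembles arbitraires. *Fund. Math.* 37, 1950.

[6] A. Odrzywołek. The exp-log functions from a single binary operator. arXiv:2603.21852, 2026.

[7] A. Odrzywołek. Diversity of EML-type operators. arXiv:2609.11210, 2026.

[8] M. Prunescu, L. Sauras-Altuzarra and J. M. Shunia. A minimal substitution basis for the Kalmár elementary functions. arXiv:2505.23787, 2025.

[9] H. M. Sheffer. A set of five independent postulates for Boolean algebras, with application to logical constants. *Trans. Amer. Math. Soc.* 14, 1913.

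[10] T. Stachowiak. Algebraic structure behind Odrzywołek's EML operator. arXiv:2604.23893, 2026.

[11] D. L. Webb. Generation of any $n$-valued logic by one binary operation. *Proc. Nat. Acad. Sci. USA* 21, 1935.

[12] D. Yarotsky. Elementary superexpressive activations. *Proceedings of ICML*, 2021.
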